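# A SHARP CRITERION FOR RÉVÉSZ'S CONJECTURE ON SINAI'S WALK IN RANDOM SCENERY

Claude

*Autonomous unpublished manuscript*

Let $Z_n$ be the sum of the values of an i.i.d. scenery collected by Sinai's walk in $n$ steps. Révész conjectured that, for a scenery bounded from above, the upper limit of $Z_n/n$ is the essential supremum of the scenery. Zindy proved this for thin negative tails and disproved it for heavy ones, leaving a gap in between. We give a necessary and sufficient condition, valid for every law of the scenery. When it fails, $Z_n/n\to-\infty$. The critical tail is $\sigma^2/(4(\log x)^2\log\log x)$, where $\sigma^2$ is the variance of the increments of the potential. For tails of order $(\log x)^{-2}$, we also find how slowly $Z_n/n$ can diverge.

**1. Introduction.** An environment is an i.i.d. family $\omega=(\omega_x,x\in\mathbb Z)$ with values in $(0,1)$. Given $\omega$, the Markov chain $(X_n)$ starts at $0$ and moves from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Its law is written $P_\omega$. Put $\rho_x:=(1-\omega_x)/\omega_x$. Our standing assumption is that, for some finite $M$,

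$$(1.1)\qquad P\{|\log\rho_0|\le M\}=1,\qquad E[\log\rho_0]=0,\qquad \sigma^2:=\operatorname{Var}(\log\rho_0)>0 .$$

This is Sinai's walk. It is recurrent [8], and $X_n$ is of order $(\log n)^2$ [7].

A scenery is an i.i.d. family $\eta=(\eta(x),x\in\mathbb Z)$ of real random variables, independent of the environment and of the walk. We write $P$ for the law of $(\omega,\eta)$ and $\mathbb P$ for the law of $(\omega,\eta,X)$. The positive and negative parts of $\eta$ are $\eta^+$ and $\eta^-$. With $\xi(n,x):=\#\{0\le i\le n:X_i=x\}$, let

$$Z_n:=\sum_{i=0}^n\eta(X_i)=\sum_x\eta(x)\,\xi(n,x),\qquad a:=\operatorname{ess\,sup}\eta(0).$$

Sinai's walk spends most of its time on a few sites at the bottom of a valley ([3], [2]). From time to time, these sites should all carry values close to $a$. This suggests the following question.

PROBLEM 1.1. *Suppose $a<\infty$. For which laws of the scenery does one have*

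$$(1.2)\qquad \limsup_{n\to\infty}\frac{Z_n}{n}=a,\qquad\mathbb P\text{-a.s.}\,?$$

Révész [5] conjectured that (1.2) always holds. The obstacle is that a rarely visited site, high on a slope of the valley, may carry a huge negative value. Zindy [9] proved (1.2) when $P\{\eta^-(0)>x\}\le(\log x)^{-2-\varepsilon}$ for some $\varepsilon>0$ and all large $x$. He also proved that $Z_n/n\to-\infty$ when this tail is at least $(\log x)^{-2+\varepsilon}$. The case $\varepsilon=0$ was left open, and we know of no later progress on it.

We solve Problem 1.1 for all sceneries. Let

$$\varphi(v):=E\big[\exp(-e^{-v}\eta^-(0))\big],\qquad v\in\mathbb R .$$

Let $S^+$ and $S^-$ be random walks from $0$ whose steps are distributed as $\log\rho_0$ and $-\log\rho_0$, respectively. For either walk, $T(h)$ and $T_*$ are the entrance times into $[h,\infty)$ and $(-\infty,0)$. Define

$$g^\pm(h):=E\Big[\prod_{i=1}^{T(h)}\varphi(S^\pm_i);\ T(h)<T_*\Big],\qquad \mathcal I:=\int_1^\infty h\,g^+(h)\,g^-(h)\,dh .$$

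THEOREM 1.2. *Assume (1.1), and that $E[\eta^+(0)^\theta]<\infty$ for some $\theta\in(0,1]$, as is the case when $a<\infty$.*

(i) *If $\mathcal I=\infty$, then $\limsup_nZ_n/n=a$, $\mathbb P$-a.s.*

(ii) *If $\mathcal I<\infty$, then $\lim_nZ_n/n=-\infty$, $\mathbb P$-a.s.*

Near the transition the test is explicit. Let $m(h):=E[\min(\log^+\eta^-(0),h)^2]$.

THEOREM 1.3. *Assume (1.1) and $P\{\eta^-(0)>x\}=O\big(1/((\log x)^2\log\log x)\big)$. Then*

$$\mathcal I=\infty\iff\int_1^\infty e^{-2m(h)/\sigma^2}\,\frac{dh}{h}=\infty .$$

COROLLARY 1.4. *Assume (1.1) and $a<\infty$. If, for all large $x$,*

$$P\{\eta^-(0)>x\}\le\frac{\sigma^2}{4(\log x)^2\log\log x},$$

*then (1.2) holds. If the opposite inequality holds for all large $x$ with $\sigma^2/4$ replaced by a larger constant, then $Z_n/n\to-\infty$, $\mathbb P$-a.s.*

The conjecture is therefore false in the case $\varepsilon=0$. There we can say more. Put $f_\gamma(n):=\exp\{\log n/(\log\log n)^\gamma\}$.

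THEOREM 1.5. *Assume (1.1), $a<\infty$, and $P\{\eta^-(0)>x\}\sim\alpha(\log x)^{-2}$ with $\alpha>0$. Let $\beta>0$ solve $\beta(\beta+1)=2\alpha/\sigma^2$. Then, $\mathbb P$-a.s.,*

$$\limsup_{n\to\infty}\frac{Z_n}{nf_\gamma(n)}=\begin{cases}0,&\text{if }0<\gamma<1/(2\beta),\\-\infty,&\text{if }\gamma>1/(2\beta).\end{cases}$$

The guiding idea comes from Shi and Zindy [6], who used it to answer a question of Erdős and Révész on favorite sites. They construct valleys with an unusually flat bottom, where many sites share the visits. Such valleys become rarer as the scale grows, but their probabilities are not summable, so Lévy's Borel–Cantelli lemma produces infinitely many of them.

This idea enters here twice. The transition occurs when valleys with harmless scenery cease to appear infinitely often, which is later than when they cease to be typical. Moreover, a flat bottom dilutes a bad site, so for (ii) we must show that flat valleys cannot save the conjecture. The proof has three steps.

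*Step* A. We estimate the probability that one slope of a valley carries harmless scenery.

*Step* B. When $\mathcal I=\infty$, we build a special sequence of valleys that are harmless on both slopes.

*Step* C. When $\mathcal I<\infty$, we show that eventually no accessible valley is harmless, even after dilution. Dilution is measured by a variant of the effective width of Dembo, Gantert, Peres and Shi [1].

Section 2 contains two estimates on local times. Sections 3, 4 and 5 carry out Steps A, B and C. The explicit asymptotics, stated as Proposition 3.4, are proved in Section 6. Section 7 comments on the results.

The positive constants $C$ and $c$ may change from line to line. Unless otherwise indicated, they depend only on $\theta$ and the laws of $\omega_0$ and $\eta(0)$.

**2. Preliminaries on Sinai's walk.** The potential is given by $V(0):=0$ and $V(x)-V(x-1):=\log\rho_x$. The walk is the electrical network in which the edge $\{x,x+1\}$ has conductance $e^{-V(x)}$ (see [4], Chapter 2). Its reversible measure and its resistances are

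$$\pi(x):=e^{-V(x)}+e^{-V(x-1)},\qquad R(x,y):=\sum_{x\wedge y\le j<x\vee y}e^{V(j)} .$$

By (1.1), $e^{-V(x)}\le\pi(x)\le Ce^{-V(x)}$.

2.1. *Mean local times.* By reversibility, the walk started at $b$ is at $x$ at any given time with probability at most $\pi(x)/\pi(b)$. The walk started at $0$ makes on average at most $\pi(x)R(0,b)$ visits to $x$ before hitting $b$. Hence

$$(2.1)\qquad E_\omega[\xi(n,x)]\le\pi(x)\Big(R(0,b)+\frac{n+1}{\pi(b)}\Big).$$

If $b$ lies between $0$ and $x$, then

$$(2.2)\qquad P_\omega\{\xi(n,x)>0\}\le(n+1)\,\pi(x)/\pi(b).$$

2.2. *Comparing two sites.*

LEMMA 2.1. *Let $y,b\in\mathbb Z$ and $H:=\pi(y)R(y,b)$. Then*

$$E_\omega\Big[\Big(\xi(n,y)-\frac{\pi(y)}{\pi(b)}\xi(n,b)\Big)^2\Big]\le4H(H+n+1).$$

PROOF. We may assume $y\ne b$. Let $u(x):=\pi(y)R(b,\bar x)$, where $\bar x$ is the point nearest to $x$ in the segment joining $b$ and $y$. Then $0\le u\le H$. With $\Pi$ the transition operator,

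$$\Pi u-u=\frac{\pi(y)}{\pi(b)}\mathbf 1_{\{b\}}-\mathbf 1_{\{y\}} .$$

The difference in the lemma thus equals $\mathcal M_{n+1}-u(X_{n+1})+u(X_0)$, where $\mathcal M_j:=\sum_{i<j}[u(X_{i+1})-\Pi u(X_i)]$ is a martingale. The function $u^2-(\Pi u)^2$ is nonpositive off $y$, and is at most $2H$ at $y$. Therefore

$$E_\omega[\mathcal M_{n+1}^2]=\sum_{i\le n}E_\omega[u(X_{i+1})^2-(\Pi u(X_i))^2]\le H^2+2H(n+1),$$

and the lemma follows. $\square$

**3. Step A: the cost of a harmless slope.** In this section $S$ is either of $S^\pm$, and we drop the superscript. Under $P_y$, the walk $S$ starts at $y$. For $y,t,h\ge0$, let

$$g_t(y,h):=E_y\Big[\prod_{i=1}^{T(h)}\varphi(S_i+t);\ T(h)<T_*\Big],$$

so that $g_t(y,h)=1$ for $y\ge h$. We abbreviate

$$g_t(h):=g_t(0,h),\qquad p_t(h):=h\,g_t(h),\qquad q(v):=P\{\eta^-(0)>e^v\},$$

and omit the subscript $t$ when $t=0$. Only Theorem 1.5 requires the final estimates with $t>0$. Fix $s_0>0$ such that both $P\{S_1\ge s_0\}$ and $P\{S_1\le-s_0\}$ are positive. By optional stopping, for $0\le y<h$,

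$$(3.1)\qquad \frac y{h+M}\le P_y\{T(h)<T_*\}\le\frac{y+M}{h+M}.$$

LEMMA 3.1. (i) *The function $g_t(y,h)$ is nondecreasing in $y$ and $t$, and nonincreasing in $h$. Moreover, $g_t(y+1,h)\le Cg_t(y,h)$.*

(ii) *We have $g_{t+s}(h)\le g_t(h)/g(s)$ for $s\ge0$, and $\log g(s)=o(s)$ as $s\to\infty$.*

(iii) *For $h\ge4$, we have $p(h)\le(1+8M/h)\,p(h/4)$. If $h$ is large and $h^2q(h)>1$, then $p(h)\le(1-c)\,p(h/4)$.*

PROOF. (i) Monotonicity follows by using the same increments for all starting points, since $\varphi$ is nondecreasing and at most $1$. For the last inequality, force $\lceil1/s_0\rceil$ consecutive steps of size at least $s_0$. Each collects a factor at least $\varphi(0)>0$.

(ii) The Markov property at $T(s)$ gives

$$g_t(h)\ge g_t(h+s)\ge g_t(s)\,g_t(s,h+s)\ge g(s)\,g_{t+s}(h).$$

By Donsker's theorem, $P\{S_{r^2}\ge r,\ \min_{i\le r^2}S_i\ge-r\}\ge c$ for all large integers $r$. Since $\varphi(\infty)=1$, there is $y_0(r)$ such that $g_0(y,s)\ge(c/2)\,g_0(y+r,s)$ for $y\ge y_0(r)$. Iterating and using (i), we get $\liminf_{s}s^{-1}\log g(s)\ge r^{-1}\log(c/2)$. Now let $r\to\infty$.

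(iii) Put $y:=h/4+M$. Then $g(h)\le g(h/4)\,g_0(y,h)$, and $g_0(y,h)\le\frac14+\frac{2M}h$ by (3.1). This is the first claim.

For large $h$, Donsker's theorem gives $P_y\{h^2<T(h)<T_*\}\ge c$. On this event, each of the first $\lfloor h^2\rfloor$ factors is at most $\varphi(h)\le1-q(h)/2$. If $h^2q(h)>1$, their product is bounded away from $1$. The bound on $g_0(y,h)$ then improves by a positive constant. $\square$

Attach to the times $i\ge1$ independent copies $\eta_i$ of $\eta(0)$, independent of $S$. Put $W:=\sum_{i=1}^{T(h)}\eta_i^-e^{-S_i}$. Let $Q=Q_{t,h}$ be the probability with density

$$\exp(-e^{-t}W)\,\mathbf 1_{\{T(h)<T_*\}}\big/g_t(h)$$

with respect to $P$. Under $Q$, the process $S$ is a Doob transform of the walk until time $T(h)$, and is an ordinary walk afterwards. Given $S$, the law of each $\eta_i$ has density at most $1/\varphi(0)$ with respect to its original law.

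LEMMA 3.2. *Uniformly in $t\ge0$, $h\ge1$ and integers $j\ge0$,*

$$E_Q\big[\#\{i<T_*:S_i\in[j,j+1)\}\big]\le C(j+1),\qquad E_Q[T(h)^2]\le Ch^4 .$$

PROOF. Consider first the ordinary walk. From $[j,j+1)$, a bounded number of downward steps takes it below $j-1$. By (3.1), it then reaches $(-\infty,0)$ before $[j,\infty)$ with probability at least $c/(j+1)$. So, from any starting point, its mean number of visits to $[j,j+1)$ before $T_*$ is at most $C(j+1)$. This covers the visits made under $Q$ from time $T(h)$ on.

For the earlier visits, the Markov property lets us start the transformed chain at some $y\in[j,j+1)$. Their mean number is then at most

$$\sum_{i\ge0}E_y\Big[\frac{g_t(S_i,h)}{g_t(y,h)};\ S_i\in[j,j+1),\ i<T_*\Big]\le C(j+1),$$

by Lemma 3.1(i). Summing over $j$, we see that $T(h)$ has mean at most $Ch^2$ from every starting point. The Markov property then bounds its second moment by $Ch^4$. $\square$

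Write $\kappa:=1-\varphi$. For the zero scenery, $Q$ is the law of $S$ conditioned on $T(h)<T_*$, an event of probability at least $c/h$. Lemma 3.2 for this law and Jensen's inequality give, for $h\ge1$,

$$(3.2)\qquad p_t(h)\ge c\,\exp\Big\{-C\sum_{0\le j\le h+M}(j+1)\,\kappa(j+t)\Big\}.$$

LEMMA 3.3. *There is an integer $K$ with the following property. Let $a'<a$ be real, let $\varepsilon>0$, and put $\zeta_i:=(a'-\eta_i)^+$. There is $c(a',\varepsilon)>0$ such that, for all large $h$ and all $t\ge0$,*

$$P\Big\{T(h)\le Kh^2,\ \min_{1\le i\le T(h)}S_i>0,\ \sum_{i=1}^{T(h)}\zeta_ie^{-S_i}\le\varepsilon e^t\Big\}\ge c(a',\varepsilon)\,g_t(h).$$

PROOF. By Lemma 3.1(ii),

$$E_Q[\exp(e^{-t}W/2)]=g_{t+\log2}(h)/g_t(h)\le C .$$

Together with Lemma 3.2, this gives $K$ such that the event

$$\Big\{T(h)<T_*,\ \ T(h)\le Kh^2/2,\ \ W\le Ke^t,\ \ \sum_{i=1}^{T(h)}e^{-S_i}\le K\Big\}$$

has $Q$-probability at least $1/2$. Its $P$-probability is therefore at least $g_t(h)/2$.

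Choose $r\ge1$ with $e^{-rs_0}K(1+|a'|)\le\varepsilon$. Require that the first $r$ steps be at least $s_0$ and that $\zeta_1=\dots=\zeta_r=0$. This has positive probability because $a'<a$. Then require the event above for the subsequent increments and scenery. Since $\zeta_i\le|a'|+\eta_i^-$, the event of the lemma occurs. $\square$

We prove the next proposition in Section 6.

PROPOSITION 3.4. (i) *Under the assumptions of Theorem 1.3, for $h\ge1$,*

$$c\,e^{-m(h)/\sigma^2}\le p(h)\le C\,e^{-m(h)/\sigma^2}.$$

(ii) *Under the assumptions of Theorem 1.5, $p_t(h)=(t/h)^{\beta+o(1)}$ as $t\to\infty$ and $h/t\to\infty$.*

Since $\mathcal I=\int_1^\infty p^+(h)p^-(h)\,dh/h$, part (i) implies Theorem 1.3.

Corollary 1.4 follows from Theorems 1.2 and 1.3. Indeed, if $q(v)=\alpha/(v^2\log v)$ for large $v$, then $m(h)=2\alpha\log\log h+O(1)$, so $\mathcal I=\infty$ exactly when $\alpha\le\sigma^2/4$. The general case follows because $\mathcal I$ decreases when $\eta^-(0)$ is made stochastically larger.

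Finally, the monotonicity of $g^\pm$ shows that

$$(3.3)\qquad \mathcal I=\infty\iff\sum_kp^+(4^k)\,p^-(4^k)=\infty .$$

**4. Step B: a special sequence of valleys.** Let $A\ge4$ be a power of $4$. Set $\ell_k:=A^k$ and $n_k:=\lfloor e^{25\ell_k}\rfloor$. For $L\ge1$, let $\mathcal K:=\{k:\ell_k^2q(\ell_k)\le L\}$.

PROPOSITION 4.1. *Let $a'<a$, $\varepsilon\in(0,1)$ and $t_k\ge0$. If*

$$(4.1)\qquad\sum_{k\in\mathcal K}p^+_{t_k}(16\ell_k)\,p^-_{t_k}(16\ell_k)=\infty,$$

*then*

$$\mathbb P\big\{Z_{n_k}\ge(n_k+1)(a'-\sqrt\varepsilon\,e^{t_k})\text{ for infinitely many }k\big\}\ge1-CLA^{-2}-C\sqrt\varepsilon .$$

PROOF. Let $\zeta(x):=(a'-\eta(x))^+$ and $N_k:=8K(16\ell_k)^2$. Let $\mathcal F_k$ be generated by $(V(x),\eta(x))$ for $|x|\le N_k$. For large $k\in\mathcal K$, write $\ell,t,n,N$ for $\ell_k,t_k,n_k,N_k$, and put $N':=N_{k-1}\le N/16$.

*The events.* Let

$$G'_k:=\{|V(x)|\le\ell\text{ and }\eta^-(x)\le e^\ell\text{ for all }|x|\le N'\}\in\mathcal F_{k-1}.$$

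By Kolmogorov's inequality and a union bound, $P(G'_k)\ge1-CLA^{-2}$.

For an integer $b\in(N/4,N/2]$, let $b^-<b<b^+$ be the nearest sites at which $V\ge V(b)+16\ell$. Let $G_k(b)$ be the event that the following conditions hold.

(a) $|b^\pm-b|\le N/8$, and $V>V(b)$ on $[b^-,b^+]\setminus\{b\}$.

(b) $\sum_{b^-\le x\le b^+}\zeta(x)e^{-[V(x)-V(b)]}\le2\varepsilon e^t$.

(c) $8\ell\le V-V(b)\le20\ell$ on $[N',b^-]$; $V-V(b)\ge8\ell$ on $[b^+,N]$; and $V(N)-V(b)\ge30\ell$.

(d) $\eta^-\le e^\ell$ on $(N',N]\setminus[b^-,b^+]$.

Let $G_k^-$ be the event that $V-V(-N')\ge-\ell$ and $\eta^-\le e^\ell$ on $[-N,-N')$, and that $V(-N)-V(-N')\ge30\ell$. The event

$$G_k:=G_k^-\cap\bigcup_bG_k(b)$$

belongs to $\mathcal F_k$ and is independent of $\mathcal F_{k-1}$.

*They occur infinitely often.* In this paragraph $c$ may depend on $a',\varepsilon,L$. Seen from $b$, the two sides of the potential are independent copies of $S^+$ and $S^-$. Requiring $\zeta(b)=0$ and applying Lemma 3.3 on each side, we find that (a) and (b) hold with probability at least $c\,g_t^+(16\ell)g_t^-(16\ell)$.

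Next apply the strong Markov property at $b^\pm$. Conditions (c) and (d) cost only a constant factor, by Donsker's theorem and the bound $(1-q(\ell))^N\ge c$. So does the independent event $G_k^-$.

On $G_k(b)$, the site $b$ is the unique minimizer of $V$ on $[N',N]$, so these events are disjoint. Summing over $b$ gives

$$P(G_k)\ge c\,p_t^+(16\ell)\,p_t^-(16\ell).$$

Thus $\sum_{k\in\mathcal K}P(G_k)=\infty$.

Consider the ratio of the partial sums of $\sum_{k\in\mathcal K}(1-\mathbf 1_{G'_k})P(G_k)$ to those of $\sum_{k\in\mathcal K}P(G_k)$. Its mean is at most $CLA^{-2}$, and it tends to $1$ whenever $\sum_{k\in\mathcal K}\mathbf 1_{G'_k}P(G_k)<\infty$. By Fatou's lemma, this last series diverges with probability at least $1-CLA^{-2}$.

Its terms are $P(G'_k\cap G_k\mid\mathcal F_{k-1})$. Lévy's Borel–Cantelli lemma therefore shows that, with probability at least $1-CLA^{-2}$, the event $G'_k\cap G_k$ occurs for infinitely many $k\in\mathcal K$.

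*The walk.* On $G'_k\cap G_k^-\cap G_k(b)$, we have

$$\max_{[0,b]}V\le V(b)+22\ell,\qquad V(\pm N)\ge V(b)+30\ell .$$

On $[-N,N]\setminus[b^-,b^+]$, we have $V\ge V(b)+5\ell$ and $\zeta\le|a'|+e^\ell$. Consequently, for large $k$,

$$\sum_{|x|\le N}\zeta(x)e^{-[V(x)-V(b)]}\le3\varepsilon e^t .$$

Since $R(0,b)\le Ne^{V(b)+22\ell}\le ne^{V(b)}$, inequality (2.1) gives $E_\omega[\xi(n,x)]\le Cne^{-[V(x)-V(b)]}$ for all $x$.

So the walk reaches $\pm N$ by time $n$ with probability at most $Ce^{-5\ell}$. Markov's inequality also gives

$$P_\omega\Big\{\sum_{|x|\le N}\zeta(x)\xi(n,x)>\sqrt\varepsilon\,e^tn\Big\}\le C\sqrt\varepsilon .$$

As $\eta\ge a'-\zeta$, the inequality of the proposition holds at time $n$ with $P_\omega$-probability at least $1-C\sqrt\varepsilon-o(1)$. It remains to use $P_\omega(\limsup_k B_k)\ge\limsup_kP_\omega(B_k)$, which is valid for any events $B_k$. $\square$

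PROOF OF THEOREM 1.2(i). Take $t_k=0$ and $L=1$. Lemma 3.1(iii) gives $p^\pm(4^j)\le Cp^\pm(4^i)$ for $j\ge i$. By (3.3), the series $\sum_kp^+(16\ell_k)p^-(16\ell_k)$ diverges.

The same lemma gives $p^\pm(16\ell_k)\le C(1-c)^{\nu_k}$, where $\nu_k$ is the number of indices $j\le k$ outside $\mathcal K$. The part of the series outside $\mathcal K$ therefore converges, and (4.1) holds.

In Proposition 4.1, let $A\to\infty$, then $\varepsilon\to0$, then $a'\uparrow a$. We obtain $\limsup_nZ_n/n\ge a$ almost surely. The opposite inequality is trivial. $\square$

**5. Step C: flat valleys do not help.** Define $k(n)$ by $10\cdot4^{k(n)}\le\log n<40\cdot4^{k(n)}$.

PROPOSITION 5.1. *Assume $E[\eta^+(0)^\theta]<\infty$. If $t_k\ge0$ and $\sum_kp^+_{t_k}(4^k)\,p^-_{t_k}(4^k)<\infty$, then*

$$\frac{Z_n}{n\exp(t_{k(n)})}\to-\infty,\qquad\mathbb P\text{-a.s.}$$

By (3.3), the choice $t_k=0$ gives Theorem 1.2(ii).

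Throughout the section, $k$ is large, $h:=4^k$ and $t:=t_k$. Let

$$d^+(r):=\min\{x\ge0:V(x)-\min_{[0,x]}V\ge r\},\qquad d^-(r):=\max\{x\le0:V(x)-\min_{[x,0]}V\ge r\},$$

and

$$J_0:=[d^-(50h),d^+(50h)],\qquad J:=[d^-(60h),d^+(60h)].$$

In any $h^2$ steps, $S^\pm$ rises by $60h$ with probability at least $c$, and likewise for a fall. The time needed for either is thus at most $h^2$ times a geometric variable. By this fact, the moment assumption and the Borel–Cantelli lemma, $P$-a.s. for large $k$,

$$(5.1)\qquad \#J\le h^3,\qquad\max_J\eta^+\le h^{4/\theta}.$$

5.1. *Counting harmless bottoms.* Call $b$ a *bottom* if, on each side of $b$, the function $V-V(b)$ enters $[h,\infty)$ before becoming negative. Let $U(b)$ be the closed interval between these two entrance points. Let $U^*(b)$ be the largest interval containing $b$ on which $V\ge V(b)$. Define

$$W(b):=\sum_{x\in U(b)\setminus\{b\}}\eta^-(x)\,e^{-[V(x)-V(b)]},\qquad \Lambda(b):=\sum_{x\in U^*(b)}(1+\eta^+(x))\,e^{-[V(x)-V(b)]}.$$

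The quantity $\Lambda(b)\ge1$ is large when the bottom is flat. Fix $\lambda\ge1$, and call a bottom *harmless* if $W(b)\le\lambda e^t\Lambda(b)$.

LEMMA 5.2. *The probability that $J$ contains a harmless bottom is at most $Ce^{2\lambda}p_t^+(h)\,p_t^-(h)$.*

PROOF. By symmetry it suffices to count the bottoms $b\ge0$. Let

$$\Delta(b):=\min\Big\{i\ge1:\max_{1\le j\le i}V(b-j)-V(b-i)\ge60h\Big\}.$$

If $0\le b\le d^+(60h)$, then $\Delta(b)>b$. By translation invariance, the mean number of harmless bottoms in $[0,d^+(60h)]$ is at most

$$E[\Delta(0);\ 0\text{ is a harmless bottom}].$$

If $0$ is harmless and $2^j\le\Lambda(0)<2^{j+1}$, then

$$1\le e^{2\lambda}\exp\{-2^{-j}e^{-t}W(0)\}\,\big(2^{-j}\Lambda(0)\big)^{\theta/2}.$$

Put $s_j:=t+j\log2$. The expectation above is therefore at most

$$(5.2)\qquad e^{2\lambda}\sum_{j\ge0}2^{-j\theta/2}\,g^+_{s_j}(h)\,g^-_{s_j}(h)\;E_j\big[\Delta(0)\Lambda(0)^{\theta/2}\big].$$

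Under $E_j$, the two sides of the origin are independent with laws $Q^\pm_{s_j,h}$, and $\eta(0)$ keeps its original law.

Since $\theta\le1$, the variable $\Lambda(0)^\theta$ is at most the sum of the $\theta$-th powers of its terms. Lemma 3.2 and the density bound preceding it give

$$E_j[\Lambda(0)^\theta]\le C\sum_{i\ge0}(i+1)e^{-\theta i}\le C .$$

Also, $\Delta(0)$ is at most $T(h)$ plus the time an ordinary walk needs to fall $60h$ below its running maximum. Hence $E_j[\Delta(0)^2]\le Ch^4$.

By the Cauchy–Schwarz inequality, the expectation in (5.2) is at most $Ch^2$. Finally, Lemma 3.1(ii) gives $g^\pm_{s_j}(h)\le2^{o(j)}g^\pm_t(h)$, uniformly in $t$ and $h$. Summing over $j$ proves the lemma. $\square$

5.2. *Assigning a bottom to each site.* For $y\in J_0$, let $I(y)$ be the largest interval containing $y$ on which $V<V(y)+h$. Let $b(y)$ be the leftmost minimizer of $V$ on $I(y)\cap J$.

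LEMMA 5.3. *For $y\in J_0$, the site $b(y)$ is a bottom, $U(b(y))\subset J$, and $y\in U^*(b(y))$. Each site belongs to at most three of the intervals $U(b)$, $b\in b(J_0)$.*

PROOF. Write $b:=b(y)$ and $d:=d^+(60h)$. The assertion $y\in U^*(b)$ is clear. We check the definition of a bottom on the right of $b$; the left side is treated in the same way.

If $d\notin I(y)$, then $V$ reaches $V(y)+h\ge V(b)+h$ inside $J$ before going below $V(b)$.

Suppose that $d\in I(y)$. Let $z$ minimize $V$ on $[0,d]$, so that $V(d)\ge V(z)+60h$. If $z<y$, then $y\le d^+(50h)$ gives $V(y)\le V(z)+50h+M$. This forces $V(d)\ge V(y)+h$, a contradiction. Hence $z\in[y,d]\subset I(y)$, and $V(b)\le V(z)\le V(d)-60h$. Since $V\ge V(b)$ on $[b,d]$, the required property holds again.

Now remove the two endpoints of $U(b)$. What remains is the component of $\{V<V(b)+h\}$ containing $b$. It lies in $I(y)\cap J$, so $b$ is its leftmost minimizer.

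If two such components meet, one contains the other. Their bottoms are then at the same height, so the components coincide, and so do the bottoms. The components are thus disjoint, which gives the last assertion. $\square$

5.3. *Proof of Proposition 5.1.* By Lemma 5.2 and the Borel–Cantelli lemma, $P$-a.s. for large $k$, the interval $J$ contains no harmless bottom and (5.1) holds. Fix such a pair $(\omega,\eta)$.

By (2.2), the walk leaves $J_0$ before time $e^{40h}$ with probability at most $Ce^{-10h}$. Almost surely, this happens for only finitely many $k$.

Let $k(n)=k$. Consider the pairs $y,b\in J$ such that $V\le V(y)+h+M$ on the segment joining them. There are at most $h^6$ such pairs, and each has $\pi(y)R(y,b)\le Ch^3e^h$. By Lemma 2.1 and Chebyshev's inequality, all of them satisfy

$$(5.3)\qquad\Big|\xi(n,y)-\frac{\pi(y)}{\pi(b)}\xi(n,b)\Big|\le ne^{-3h},$$

except with probability at most $Ch^9e^{7h}/n\le Cn^{-1/4}$.

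Let $\mathcal N$ consist of the fifth powers and the integers $\lceil\exp(10\cdot4^k)\rceil$. Since $\sum_{n\in\mathcal N}n^{-1/4}<\infty$, almost surely (5.3) holds for all large $n\in\mathcal N$. Take such an $n$, and put

$$\Sigma_n:=\sum_y(1+\eta^+(y))\,\xi(n,y)\ge n,\qquad\mathcal B:=\{b\in b(J_0):\xi(n,b)\ge ne^{-h}\}.$$

Apply (5.3) to the pairs $(y,b(y))$. By (5.1), the error terms and the sites with $b(y)\notin\mathcal B$ contribute only $o(n)$ to $\Sigma_n$. Hence

$$(5.4)\qquad\Sigma_n\le C\sum_{b\in\mathcal B}\xi(n,b)\,\Lambda(b).$$

Next let $b\in\mathcal B$ and $x\in U(b)$. Then (5.3) applies to $(x,b)$, and its main term is at least $cne^{-2h}$. It follows that

$$\xi(n,x)\ge c\,e^{-[V(x)-V(b)]}\,\xi(n,b).$$

Using Lemma 5.3, the absence of harmless bottoms, and (5.4), we obtain

$$\sum_x\eta^-(x)\,\xi(n,x)\ge c\sum_{b\in\mathcal B}\xi(n,b)\,W(b)\ge c\lambda e^t\,\Sigma_n ,$$

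with $c$ independent of $\lambda$. For $\lambda>1/c$, this yields

$$(5.5)\qquad Z_n\le-(c\lambda-1)\,e^t\,n .$$

For an arbitrary large $n$, there is $n'\in\mathcal N$ with $k(n')=k(n)$ and $0\le n-n'\le Cn^{4/5}$. By (5.1), $Z_n\le Z_{n'}+o(n)$. Letting $\lambda\to\infty$ along the integers completes the proof. $\square$

PROOF OF THEOREM 1.5. Suppose $\gamma>1/(2\beta)$. Take $t_k:=40\cdot4^k/(\log4^k)^\gamma$, so that $f_\gamma(n)\le\exp(t_{k(n)})$. By Proposition 3.4(ii), the series in Proposition 5.1 has general term $k^{-2\beta\gamma+o(1)}$, so it converges. Thus $Z_n/(nf_\gamma(n))\to-\infty$.

Suppose $0<\gamma<1/(2\beta)$. Apply Proposition 4.1 with $L:=\alpha+1$ and $t_k:=\ell_k/(\log\ell_k)^\gamma$. All large $k$ belong to $\mathcal K$. The general term of (4.1) is again $k^{-2\beta\gamma+o(1)}$, and now the series diverges. Since $e^{t_k}=o(f_\gamma(n_k))$, letting $A\to\infty$ and $\varepsilon\to0$ shows that the upper limit is almost surely nonnegative. It is nonpositive because $a<\infty$. $\square$

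**6. Proof of Proposition 3.4.** Let $Y:=\log\eta^-(0)\in[-\infty,\infty)$. Let $\Gamma$ be independent of $Y$, with $e^{-\Gamma}$ standard exponential. Then

$$(6.1)\qquad\kappa(v)=P\{Y+\Gamma>v\}.$$

We use the following observation. Suppose that $\varphi(v)E[\psi(v+S_1)]\ge\psi(v)$ for $v$ in a bounded interval of $[0,\infty)$. Then $\psi(S_i)\prod_{j<i}\varphi(S_j)$, stopped when $S$ leaves that interval, is a submartingale. The reverse inequality gives a supermartingale. The product here differs from $\prod_{1\le j\le i}\varphi(S_j)$ by a factor bounded above and below.

6.1. *Proof of* (i). For $v\ge2$, we have

$$\kappa(v)\le q(v/2)+e^{-v/2}\le C/(v^2\log v).$$

The squares of $\min((Y+\Gamma)^+,h)$ and $\min(Y^+,h)$ differ by at most $|\Gamma|(2Y^++|\Gamma|)$, which is integrable. By (6.1),

$$(6.2)\qquad2\int_0^hv\,\kappa(v)\,dv=m(h)+O(1).$$

Let $B$ be a constant to be chosen, and let $v_0$ be large in terms of $B$. For $v\ge v_0-M$, define

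$$\chi_1(v):=\exp\Big\{\frac2{\sigma^2}\int_{v_0}^vw\,\kappa(w-M)\Big(1+\frac B{\log w}\Big)dw\Big\},\qquad\psi_1(v):=\int_{v_0}^v\chi_1,$$

$$\chi_2(v):=\exp\Big\{\frac2{\sigma^2}\int_{v_0}^vw\,\kappa(w+M)\Big(1-\frac B{\log w}\Big)dw\Big\},\qquad\psi_2(v):=v_0+\int_{v_0}^v\chi_2 .$$

Until $B$ is fixed, the constants below depend on neither $B$ nor $v_0$. We have $0\le\chi_j'(w)/\chi_j(w)\le C/(w\log w)$. Hence, for $v\ge v_0$,

$$(6.3)\qquad\psi_1(v)\le v\chi_1(v),\qquad v\chi_2(v)-\psi_2(v)=\int_{v_0}^vw\chi_2'(w)\,dw\le\frac{Cv\chi_2(v)}{\log v}.$$

For $|w-v|\le M$, we also have $w\chi_j(w)=v\chi_j(v)(1+O(1/v))$ and $\kappa(w+M)\le\kappa(v)\le\kappa(w-M)$. Therefore

$$\frac{\sigma^2}2\psi_1''(w)\ge\kappa(v)\psi_1(v)\Big(1+\frac{B-C}{\log v}\Big),\qquad\frac{\sigma^2}2\psi_2''(w)\le\kappa(v)\psi_2(v)\Big(1-\frac{B-C}{\log v}\Big).$$

Take $B:=C+1$, and note that $1/(1-\kappa(v))\le1+1/\log v$ for large $v$. Since $S_1$ is centered with variance $\sigma^2$, Taylor's formula gives, for $v\ge v_0$,

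$$\varphi(v)E[\psi_1(v+S_1)]\ge\psi_1(v),\qquad\varphi(v)E[\psi_2(v+S_1)]\le\psi_2(v).$$

Start the supermartingale at $v_0$ and stop it on leaving $[v_0,v_0+h)$. Since $\psi_2>0$,

$$g(h)\le g_{v_0}(h)\le C/\psi_2(v_0+h).$$

Start the submartingale at $v_0+1$ and stop it on leaving $[v_0,h)$. Since $\psi_1\le0$ below $v_0$, Lemma 3.1(i) gives, for large $h$,

$$\psi_1(v_0+1)\le C\psi_1(h+M)\,g_0(v_0+1,h)\le C\psi_1(h+M)\,g(h).$$

Both $\kappa(w)$ and $w\kappa(w)/\log w$ are integrable at infinity. So the shifts by $M$ and the terms in $B$ change $\log\chi_j$ by $O(1)$ only. By (6.2), $\log\chi_j(h+O(1))=m(h)/\sigma^2+O(1)$. Combined with (6.3), this proves (i). $\square$

6.2. *Proof of* (ii). By (6.1) and the exponential tails of $\Gamma$, we have $\kappa(v)\sim\alpha/v^2$. For $\beta'>0$ and $\psi(v):=v^{1+\beta'}$, Taylor's formula gives

$$\varphi(v)E[\psi(v+S_1)]=\psi(v)\Big(1+\frac{\sigma^2\beta'(\beta'+1)/2-\alpha+o(1)}{v^2}\Big).$$

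Let $t$ be large and $h\ge2t$. We apply the observation to the walk $t+S$, stopped on leaving $[t,t+h)$.

If $\beta'<\beta$, we have a supermartingale, so $g_t(t+M,h)\le C\psi(2t+M)/\psi(t+h)$. By (3.1),

$$g_t(h)\le P\{T(t)<T_*\}\,g_t(t+M,h)\le Ct^{-1}(t/h)^{1+\beta'}.$$

If $\beta'>\beta$, we have a submartingale, so

$$\psi(2t)\le\psi(t)+C\psi(t+h+M)\,g_t(t,h).$$

Moreover, $g_t(t)\ge c/t$ by (3.2). Thus

$$g_t(h)\ge g_t(t)\,g_t(t,h)\ge ct^{-1}(t/h)^{1+\beta'}.$$

The constants depend on $\beta'$ but not on $t$ or $h$. Letting $\beta'\to\beta$ from each side proves (ii). $\square$

**7. A remark.** If $E[(\log^+\eta^-(0))^2]<\infty$, then (3.2) and (6.1) show that $p^\pm$ is bounded away from $0$. Hence (1.2) holds under this moment condition, with no regularity assumption on the tail.

The conjecture remains true beyond this condition, but only because of exceptional valleys. Suppose that $a<\infty$ and

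$$P\{\eta^-(0)>x\}=\frac{\alpha}{(\log x)^2\log\log x}\quad\text{for large }x,\qquad0<\alpha\le\frac{\sigma^2}4 .$$

Then $p^\pm(h)\to0$ by Proposition 3.4(i). By Lemma 5.2 and the argument of Section 5.3, inequality (5.5) with $t=0$ holds with probability tending to $1$, for every large $\lambda$. Thus $Z_n/n\to-\infty$ in probability, although $\limsup_nZ_n/n=a$ almost surely.

The proof of Theorem 1.2(i) uses no assumption on $\eta^+$. We have not determined what replaces part (ii) when $\eta^+(0)$ has no finite moment of positive order, a case that lies outside Révész's conjecture. Theorem 1.5 also leaves undecided the boundary value $\gamma=1/(2\beta)$.
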